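# Selection of the Ground State under Long-Range Hartree Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large time behavior of the three-dimensional Hartree equation with a trapping potential and repulsive interaction $|x|^{-\alpha}$, $0<\alpha<2$, is determined for all finite energy data of small mass. This range contains the Coulomb interaction and every slower power. The trap may have any finite number of bound states. Under nonresonance and Fermi golden rule conditions, each solution converges in $L^p$, $2<p<6$, to a single nonlinear bound state. When the excited states couple to the continuum at lowest order, the data which end on an excited state form a meagre set. For two bound states, the partition of the excited mass between the ground state and radiation is derived, with an error bound.

&nbsp;

Mean-field models of Bose–Einstein condensates and optical waveguides are Hamiltonian, yet their solutions relax. Soffer and Weinstein [1,2], and Tsai and Yau [3], explained this for small localized solutions of the cubic Schrödinger equation with two bound states. A solution splits into one nonlinear bound state and a free wave, and the ground state is typically the one selected. In [1] this picture is also announced for Hartree kernels $|x|^{-\alpha}e^{-r|x|}$, $r\ge0$, although the argument is given for the cubic equation. Cuccagna and Maeda [4,5] extended the splitting to any number of bound states and to all data small in $H^1$, for smooth local nonlinearities. The partition law of [1] was developed further in [6,7].

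These three-dimensional results treat the self-interaction of the radiation as a perturbation of a linear flow. For unscreened kernels with $\alpha<2$, Strichartz estimates do not allow this in the energy space. The bound state also carries a slowly decaying field, as noted in [8]. For $\alpha\le1$, Murphy and Nakanishi [9] proved that a solution cannot be asymptotic in $L^2$ to a bound state plus a nonzero free wave. We know of no earlier selection theorem for these kernels.

In this paper we prove one for every $0<\alpha<2$, together with generic selection of the ground state and the partition law. Only the mass is assumed small. The energy is arbitrary and the data need not be localized.

The approximate solutions and modulation equations follow the *refined profile* method of [5]. The large scale virial estimate and the functional used for the golden rule come from one-dimensional work [10,11], and so does the combination of a virial estimate with Kato smoothing [11]. The sign of the Hartree term in Morawetz identities is classical [12]. The new point concerns the long-range force of the radiation on the bound modes. After a change of gauge, this force is controlled by a positive term in the virial identity, namely the repulsion of the radiation by the trapped mass.

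We consider
$$
i\partial_tu=Hu+\mathcal N(u),\qquad \mathcal N(u)=(w*|u|^2)u,\qquad w=|x|^{-\alpha},\quad 0<\alpha<2, \tag{1}
$$
on $\mathbb R^3$, where $H=-\Delta+V$ and $V$ is a real Schwartz function. A positive coupling constant can be absorbed into $u$. Write $(f,g)=\int f\bar g$, $\langle f,g\rangle=\operatorname{Re}(f,g)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

Equation (1) is globally well posed in $H^1$ and $H^2$ [13]. It conserves the mass and the energy $\mathcal E(u)=\frac12\langle Hu,u\rangle+\frac14\int(w*|u|^2)|u|^2$. Put
$$
\epsilon=\|u_0\|_2,\qquad K=\|u_0\|_{H^1}.
$$
For $\epsilon\le1$ we have $\|u(t)\|_{H^1}\lesssim K$. Constants depend only on $V$ and $\alpha$ unless otherwise indicated.

Our hypotheses are those of [5], adapted to (1).

**(H1)** Zero is neither an eigenvalue nor a resonance of $H$. The eigenvalues $E_0<\dots<E_N<0$, $N\ge1$, are simple.

Let $\psi_j$ be real normalized eigenfunctions and $P_c$ the projection onto their orthogonal complement. An *index* is a vector $m\in\mathbb Z^{N+1}$ with $\sum m_j=1$. Put $\lambda_m=\sum m_jE_j$ and $|m|=(|m_j|)_j$. Write $m'\prec m$ if $|m'|\le|m|$ componentwise and $|m'|\neq|m|$.

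Let $\mathbf I$ be the set of indices $m$ for which no $m'\prec m$ has $\lambda_{m'}>0$. It contains the unit vectors $e_j$. It is finite: a large index has two large entries, and for $j<l$ the index $(k+1)e_l-ke_j$ has positive frequency once $k$ is large.

**(H2)** The numbers $\lambda_m$, $m\in\mathbf I$, are distinct and nonzero.

Split $\mathbf I=\mathbf R\cup\mathbf N$ according to $\lambda_m>0$ or $\lambda_m<0$. Set $\phi^0_{e_j}=\psi_j$, and for the other $m\in\mathbf I$ define recursively
$$
G_m=\sum_{\substack{a,b,c\in\mathbf N,\ a-b+c=m\\ |a|+|b|+|c|=|m|}}(w*\phi^0_a\phi^0_b)\phi^0_c,\qquad
\phi_m^0=-(H-\lambda_m)^{-1}G_m\quad(m\in\mathbf N).
$$

**(H3)** $\Gamma_m=(\delta(H-\lambda_m)G_m,G_m)>0$ for all $m\in\mathbf R$.

For $N=1$ and $2E_1>E_0$, the only such function is $G=(w*\psi_0\psi_1)\psi_1$, and (H3) is the golden rule condition of [1].

From each eigenvalue bifurcates a family of real nonlinear bound states $Q_{j,\rho}=\rho\psi_j+O(\rho^3)$, $\rho\ge0$. They solve $HQ+\mathcal N(Q)=\omega Q$ with $\omega=E_j+O(\rho^2)$, and are constructed in Lemma 1. The first result gives the *large time behavior*.

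**Theorem 1.** *Assume (H1)–(H3). There is $\epsilon_0>0$ such that, for every $u_0\in H^1$ with $\|u_0\|_2<\epsilon_0$, there are $j$, $\rho\lesssim\epsilon$ and a real function $\theta$ with*
$$
\lim_{t\to\infty}\|u(t)-e^{i\theta(t)}Q_{j,\rho}\|_{p}=0,\qquad 2<p<6 .
$$
*If $\mathcal E(u_0)<0$, then $\rho>0$.*

The second result is *selection of the ground state*, under the frequency condition of [1] and for any $N$.

**Theorem 2.** *Assume also $2E_1>E_0$. For $\epsilon_0$ small, the data for which $j\ge1$ and $\rho>0$ form a meagre subset of $\{u_0\in H^1:\|u_0\|_2<\epsilon_0\}$.*

The third is the *partition law*. Put $P_j(t)=|(u(t),\psi_j)|^2$. These quantities have limits by Theorem 1.

**Theorem 3.** *In Theorem 1 let $N=1$, and let $k\ge2$ be the least integer with $E_0+k(E_1-E_0)>0$. Then for $0\le t\le\infty$,*
$$
kP_0(t)+(k-1)P_1(t)=kP_0(0)+(k-1)P_1(0)+O(\epsilon^2K). \tag{2}
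$$
*There is a constant $C$ such that, if $P_0(0)>(k-1)\|P_cu_0\|_2^2+C\epsilon^2K$, then a nonzero ground state is selected. Whenever $j=0$,*
$$
P_0(\infty)=P_0(0)+\frac{k-1}{k}P_1(0)+O(\epsilon^2K). \tag{3}
$$

For $k=2$, (3) is the law of one half in [1]. Its higher order form goes back to [7] for local nonlinearities. Formula (3) shows that small superpositions of $\psi_0$ and $\psi_1$ with comparable amplitudes radiate a positive mass. By [9], the $L^2$ asymptotic formula of [1] is therefore false for $\alpha\le1$, and Theorem 1 is a form of it which survives.

We begin the proofs with the *Ansatz*. For $z\in\mathbb C^{N+1}$ let $z^m=\prod z_j^{m_j}$, where $z_j^{-l}$ means $\bar z_j^{\,l}$. Put
$$
Z=\sum_{m\in\mathbf R}|z^m|,\qquad \Sigma^l=\langle x\rangle^{-100}H^l .
$$
Primes on functions of $z$ denote real derivatives.

**Lemma 1.** *Near $z=0$ there are smooth maps $\Phi,R$ into $\Sigma^6$, and a smooth vector field $X=O(|z|)$, such that $\Phi(e^{i\theta}z)=e^{i\theta}\Phi(z)$, $\Phi=\sum z_j\psi_j+O(|z|^3)$, and*
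$$
H\Phi+\mathcal N(\Phi)=i\Phi'X+R,\qquad \langle R,\Phi'\zeta\rangle=0\quad(\zeta\in\mathbb C^{N+1}). \tag{4}
$$
*Up to errors $O(|z|^2Z)$,*
$$
R=\sum_{\mathbf R}z^mP_cG_m,\qquad R'X=-i\sum_{\mathbf R}\lambda_mz^mP_cG_m,\qquad (z^m)'X=-i\lambda_mz^m\quad(m\in\mathbf R). \tag{5}
$$
*The functions $Q_{j,\rho}=\Phi(\rho e_j)$ are bound states.*

*Proof.* Let $s=(|z_j|^2)_j$ and $\Phi=\sum_{\mathbf N}z^m\phi_m(s)$, with $\phi_m$ real. Then $\mathcal N(\Phi)=\sum z^mg_m$, where
$$
g_m=\sum_{a-b+c=m}s^{(|a|+|b|+|c|-|m|)/2}(w*\phi_a\phi_b)\phi_c .
$$
Since $w\in L^1+L^\infty$, this trilinear expression maps $\Sigma^8$ to $\Sigma^6$. We solve
$$
(H-m\cdot\varpi)\phi_m+g_m=0\quad(m\in\mathbf N),\qquad(\phi_{e_j},\psi_j)=1
$$
for $\phi_m\in\Sigma^8$ and $\varpi\in\mathbb R^{N+1}$.

At $s=0$ we have $g_{e_j}=0$, and $g_m$ involves only indices preceding $m$. A solution is $\varpi=(E_j)_j$, $\phi_m=\phi_m^0$, and the linearized system there is triangular. Its diagonal blocks are $H-\lambda_m$ for $m\ne e_j$, and $(\phi,\varpi_j)\mapsto(H-E_j)\phi-\varpi_j\psi_j$ with $\phi\perp\psi_j$. They are invertible by (H1) and (H2), so the implicit function theorem applies.

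Put $X_0=-i(\varpi_jz_j)_j$. Then $s'X_0=0$ and $(z^m)'X_0=-i(m\cdot\varpi)z^m$. Hence
$$
H\Phi+\mathcal N(\Phi)=i\Phi'X_0+R_0,\qquad R_0=\sum_{m\notin\mathbf N}z^mg_m .
$$
If $m\notin\mathbf I$, some element of $\mathbf R$ precedes $m$. As $\sum|m_j|$ is always odd, $|z^m|\le|z|^2Z$. Thus $R_0=\sum_{\mathbf R}z^mG_m+O(|z|^2Z)$, and $R_0'X_0$ has the corresponding expansion.

The form $\langle i\Phi'\cdot,\Phi'\cdot\rangle$ is nondegenerate. So there is a unique $X_1=O(Z)$ for which $R=R_0-i\Phi'X_1$ is orthogonal to the range of $\Phi'$. We have $R=\Pi(z)R_0$, with $\Pi$ smooth and $\Pi=P_c+O(|z|^2)$. Taking $X=X_0+X_1$ gives (4) and (5). Finally, $R_0=0$ at $z=\rho e_j$. ∎

For small mass, the implicit function theorem gives a unique decomposition
$$
u=\Phi(z)+\eta,\qquad\langle i\eta,\Phi'(z)\zeta\rangle=0\quad\text{for all }\zeta, \tag{6}
$$
with $|z|+\|\eta\|_2\lesssim\epsilon$, $\|\eta\|_{H^1}\lesssim K$ and $z_j=(u,\psi_j)+O(\epsilon^3)$. The choice $\zeta=iz$ gives $\|u\|_2^2=\|\Phi\|_2^2+\|\eta\|_2^2$.

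Put $n=|\eta|^2$ and $\mu(t)=\int\langle y\rangle^{-\alpha}n\,dy$. We replace $u$ by $e^{i\int_0^t\mu}u$, which multiplies $z$ and $\eta$ by the same phase. The self-consistent potential becomes $U=W+U_1+U_2$, where
$$
W=w*|\Phi|^2,\qquad U_1=2w*\operatorname{Re}(\bar\Phi\eta),\qquad U_2=w*n-\mu .
$$
With $\beta=\dot z-X$, equations (1) and (4) give
$$
i\partial_t\eta=H\eta+U\eta+F,\qquad F=R+(U_1+U_2)\Phi-i\Phi'\beta. \tag{7}
$$
We compute with $H^2$ data. The integrated estimates extend to $H^1$ by continuous dependence.

The radiation is measured by
$$
\ell=\|\langle x\rangle^{-4}\eta\|_2,\qquad d=\|\langle x\rangle^{-4}\eta\|_{H^1},\qquad f=\int\langle y\rangle^{-1-\alpha}n\,dy,\qquad S=d+|z|f^{1/2}.
$$
Note that $\ell\lesssim\epsilon$ and $f\lesssim\epsilon^2$.

**Lemma 2.** *Let $\Xi=W-\|\Phi\|_2^2\langle y\rangle^{-\alpha}$. Then*
$$
|\Xi|+\langle y\rangle|\nabla\Xi|\lesssim|z|^2\langle y\rangle^{-1-\alpha}, \tag{8}
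$$
$$
\|\langle x\rangle^{-5}U_1\|_2\lesssim|z|\ell,\qquad\|\langle x\rangle^{-5}U_2\|_2\lesssim f+\epsilon d,\qquad\int n|\nabla U_1|\lesssim\epsilon S^2, \tag{9}
$$
$$
|\beta|\lesssim\epsilon S,\qquad\Big\|\langle x\rangle^5\Big(F-\sum_{\mathbf R}z^mP_cG_m\Big)\Big\|_2\lesssim\epsilon(S+Z). \tag{10}
$$

*Proof.* For (8) with $|y|$ large, expand $w(y-x)$ and its gradient about $x=0$ on $|x|\le|y|/2$. Elsewhere use the decay of $\Phi$ and the local integrability of $w$ and $\nabla w$.

The first bound in (9) is Young's inequality. For the second, put $k_\gamma=|x|^{-\gamma}1_{|x|<1}$. Treating $|y|\ge2\langle x\rangle$ and its complement separately gives
$$
|w(x-y)-\langle y\rangle^{-\alpha}|\lesssim\langle x\rangle^3\langle y\rangle^{-1-\alpha}+k_\alpha(x-y).
$$
So $|U_2|\lesssim\langle x\rangle^3f+k_\alpha*n$. Since $k_\alpha\in L^{6/5}$,
$$
\|\langle x\rangle^{-4}k_\alpha*n\|_2\lesssim\|\eta\|_2\|\langle x\rangle^{-4}\eta\|_6\lesssim\epsilon d .
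$$
For the third bound, $|\nabla U_1|\lesssim|z|\ell\langle y\rangle^{-1-\alpha}+k_{1+\alpha}*|\Phi\eta|$, and $k_{1+\alpha}\in L^1$. Hence
$$
\int n|\nabla U_1|\lesssim|z|\ell f+|z|\,\|\eta\|_2\|\langle x\rangle^{-4}\eta\|_6\|\langle x\rangle^{-4}\eta\|_3\lesssim\epsilon S^2 .
$$

The operator $\mathcal H\eta=H\eta+W\eta+U_1\Phi$ is symmetric for $\langle\cdot,\cdot\rangle$. Differentiating (4) gives
$$
\mathcal H\Phi'\zeta=i\Phi''[X,\zeta]+i\Phi'X'\zeta+R'\zeta .
$$
Pair (7) with $\Phi'\zeta$, and use (4), (6) and the time derivative of (6). The result is
$$
\langle i\Phi'\beta,\Phi'\zeta\rangle-\langle i\eta,\Phi''[\beta,\zeta]\rangle=\langle\eta,R'\zeta\rangle+\langle U_2\Phi+(U_1+U_2)\eta,\Phi'\zeta\rangle. \tag{11}
$$
The left side is an $O(\epsilon^2)$ perturbation of a fixed nondegenerate form, and $R'=O(|z|^2)$. By (9),
$$
|\beta|\lesssim|z|^2\ell+|z|(f+\epsilon d)+(|z|\ell+f+\epsilon d)\ell\lesssim\epsilon S .
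$$
The bound on $F$ now follows from (5), (7) and (9). ∎

We turn to the *main estimate*. For a scale $L\ge1$ put
$$
D=\int\Big(\langle x/L\rangle^{-3}|\nabla\eta|^2+L^{-2}\langle x/L\rangle^{-7}n\Big)dx+|z|^2f .
$$
Hardy's inequality for $\langle x/L\rangle^{-3}\eta$ shows that $S^2\lesssim D$, uniformly in $L$. Until $L$ is fixed, any dependence on it is written $C_L$ or $O_L$.

**Proposition 3.** *There are $L$ and $\epsilon_0$ such that $\int_0^\infty(D+Z^2)\,dt\lesssim\epsilon K$ whenever $\epsilon<\epsilon_0$.*

*Proof.* We derive three inequalities on an arbitrary interval $[0,T]$, with $\epsilon$ small depending on $L$.

*(a) Virial estimate.* Let $J=\operatorname{Im}(\bar\eta\nabla\eta)$. From (7),
$$
\partial_tn=-2\nabla\cdot J+2\operatorname{Im}(\bar\eta F), \tag{12}
$$
$$
\begin{aligned}
\frac d{dt}\int\nabla\varphi\cdot J={}&\int\Big[2\nabla^2\varphi(\nabla\eta,\nabla\bar\eta)-\tfrac12n\Delta^2\varphi-n\nabla\varphi\cdot\nabla(V+U)\Big]\\
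&+\langle F,2\nabla\varphi\cdot\nabla\eta+\eta\Delta\varphi\rangle .
\end{aligned}\tag{13}
$$
For convex $\varphi$ the self-interaction of the radiation has a sign:
$$
-\int n\nabla\varphi\cdot\nabla U_2=\frac\alpha2\iint\frac{(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))}{|x-y|^{\alpha+2}}\,n(x)n(y)\ge0. \tag{14}
$$
Take $\varphi=L^2\langle x/L\rangle$. Then
$$
\nabla\varphi=\frac{x}{\langle x/L\rangle},\qquad\nabla^2\varphi\ge\langle x/L\rangle^{-3},\qquad|\Delta\varphi|\le3,\qquad-\Delta^2\varphi=15L^{-2}\langle x/L\rangle^{-7}.
$$
By (8) and $\langle x\rangle^{-1}\le\langle x/L\rangle^{-1}\le1$, there is $c>0$ with
$$
-\nabla\varphi\cdot\nabla W\ge|z|^2\big(c\langle x\rangle^{-1-\alpha}-C\langle x\rangle^{-8}\big).
$$
This supplies the term $|z|^2f$ of $D$.

In (13), the term with $V$ is $O(\ell^2)$. The term with $U_1$ is $O(L\epsilon S^2)$ by (9). The term with $F$ is $O((Z+\epsilon S)d)$ by (10). Since $|\int\nabla\varphi\cdot J|\lesssim L\epsilon K$, we obtain
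$$
\int_0^TD\le C_L\epsilon K+C\int_0^T(\ell^2+Z^2). \tag{15}
$$

*(b) Local decay.* Under (H1), the limiting absorption principle [14] states that
$$
\sup_{\zeta\notin\mathbb R}\|\langle x\rangle^{-\sigma}(H-\zeta)^{-1}P_c\langle x\rangle^{-\sigma'}\|_{H^{-1}\to L^2}<\infty\qquad(\sigma,\sigma'>\tfrac12,\ \sigma+\sigma'>2).
$$
By Kato's argument [15], a solution of $i\partial_tv=Hv+h$ therefore satisfies
$$
\|\langle x\rangle^{-4}P_cv\|_{L^2_tL^2_x}\lesssim\|v(0)\|_2+\|\langle x\rangle^{3/4}h\|_{L^2_tH^{-1}_x}.
$$
Let $\chi=\chi_1(x/L)$, where $\chi_1$ is a smooth cutoff equal to $1$ on $|x|\le1$ and $0$ on $|x|\ge2$. For $v=\chi\eta$,
$$
h=2\nabla\chi\cdot\nabla\eta+\eta\Delta\chi+\chi U\eta+\chi F .
$$
On the shell $L\le|x|\le2L$ we have
$$
\|\nabla\eta\|_{L^2}+L^{-1}\|\eta\|_{L^2}\lesssim D^{1/2}. \tag{16}
$$
Also $U=w*|u|^2-\mu$ and $w\in L^{3/2}_{\rm loc}$, so $\|U\|_{L^{3/2}(|x|\le2L)}\le C_L\epsilon^2$. Hence
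$$
\|\chi U\eta\|_{6/5}\le C_L\epsilon^2d. \tag{17}
$$
Only the mass enters here. As $L^{6/5}\subset H^{-1}$,
$$
\|\langle x\rangle^{3/4}h\|_{H^{-1}}\le(CL^{-1/4}+C_L\epsilon)D^{1/2}+CZ .
$$
Now write $\eta=P_cv+(1-P_c)\eta+P_c(1-\chi)\eta$. In the norm defining $\ell$, the second term is $O(\epsilon^2\ell)$ by (6), and the third is $O(L^{-3}D^{1/2})$. Therefore
$$
\int_0^T\ell^2\le C\epsilon^2+C\int_0^TZ^2+(CL^{-1/2}+C_L\epsilon^2)\int_0^TD. \tag{18}
$$

*(c) Golden rule.* For $m\in\mathbf R$ let $\xi_m=\pi^{-1}\operatorname{Im}(H-\lambda_m-i0)^{-1}G_m$. This real function solves $H\xi_m=\lambda_m\xi_m$, is orthogonal to each $\psi_j$, and satisfies $(P_cG_m,\xi_m)=\Gamma_m$. The resolvent identity gives $|\xi_m|\lesssim\langle x\rangle^{-1}$.

By (5) and (10),
$$
\tfrac d{dt}z^m=-i\lambda_mz^m+O(\epsilon^2(S+Z)). \tag{19}
$$
Put $\mathcal J=\sum_{\mathbf R}\langle i\eta,z^m\chi\xi_m\rangle=O_L(\epsilon^2)$. Equations (7), (10), (17) and (19) give
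$$
\dot{\mathcal J}=\sum_{m,m'}\operatorname{Re}(z^{m'}\overline{z^m})(P_cG_{m'},\chi\xi_m)+\sum_m\langle\eta,z^m(H-\lambda_m)(\chi\xi_m)\rangle+O_L\big(\epsilon(D+Z^2)\big).
$$
We have $(H-\lambda_m)(\chi\xi_m)=-2\nabla\cdot(\xi_m\nabla\chi)+\xi_m\Delta\chi$, with
$$
\|\xi_m\nabla\chi\|_2\lesssim L^{-1/2},\qquad\|\xi_m\Delta\chi\|_2\lesssim L^{-3/2}.
$$
After an integration by parts, (16) bounds the second sum by $CL^{-1/2}ZD^{1/2}$.

In the first sum the diagonal coefficients tend to $\Gamma_m>0$ as $L\to\infty$. For $m\ne m'$, (H2) and (19) show that $z^{m'}\overline{z^m}$ is the time derivative of an $O(Z^2)$ quantity, up to $O(\epsilon^2(D+Z^2))$. Thus, for $L$ large,
$$
\int_0^TZ^2\le C_L\epsilon^2+(CL^{-1}+C_L\epsilon)\int_0^TD. \tag{20}
$$

Insert (18) and (20) into (15). Choose $L$ large and then $\epsilon_0$ small, so that the terms containing $\int D$ are absorbed. Neither choice depends on $K$ or $T$. Since $\epsilon\le K$, the proposition follows. ∎

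From now on $L$ is fixed, and we deduce the *convergence to a single bound state*.

*Proof of Theorem 1.* By (12) and conservation of mass,
$$
\frac d{dt}\frac12\|\Phi\|_2^2=\langle\eta,iF\rangle. \tag{21}
$$
The right side is $O(D+Z^2)$, so $\|\Phi(z(t))\|_2$ converges. The function $Z$ is square integrable and, by (19), Lipschitz. Hence $Z\to0$.

For each pair $j<l$, some element of $\mathbf R$ has support exactly $\{j,l\}$. Therefore $z_jz_l\to0$. By continuity in time, all components of $z$ except possibly one, say $z_j$, tend to zero. Since $\|Q_{j,\rho}\|_2$ increases strictly with $\rho$, the modulus $|z_j|$ has a limit $\rho$.

To show that $\eta$ disperses we use an interaction Morawetz functional, as in [12,16]. With $\varphi=\langle\cdot\rangle$, let
$$
\mathcal M=\iint n(y)\,\nabla\varphi(x-y)\cdot J(x)\,dx\,dy=O(\epsilon^3K).
$$
Differentiate using (12) and (13). The Hessian terms are
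$$
2\iint\Big[n(y)\nabla^2\varphi(x-y)\big(\nabla\eta(x),\nabla\bar\eta(x)\big)-\nabla^2\varphi(x-y)\big(J(x),J(y)\big)\Big].
$$
They are nonnegative, by Cauchy–Schwarz and symmetry in $x,y$. The $U_2$ term is nonnegative by (14), for each $y$. By (8) and (9), $\int n|\nabla(V+W+U_1)|\lesssim D$. The terms containing $F$ are $O((1+K)(D+Z^2))$. Hence
$$
\dot{\mathcal M}\ge\tfrac{15}2I-C(1+K)(D+Z^2),\qquad I=\iint\langle x-y\rangle^{-7}n(x)n(y).
$$
Thus $I$ is integrable in time. Its derivative is bounded by (12), so $I\to0$.

It follows that the $L^2$ norm of $\eta$ on unit cubes $\mathsf q$ tends to zero uniformly. Summing the Gagliardo–Nirenberg inequality over cubes gives
$$
\|\eta\|_{10/3}^{10/3}\lesssim\sup_{\mathsf q}\|\eta\|_{L^2(\mathsf q)}^{4/3}\,\|\eta\|_{H^1}^2\to0 .
$$
Interpolation gives all $2<p<6$. Finally, if $\rho=0$ then $\int V|u|^2\to0$, which forces $\mathcal E\ge0$. ∎

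For the *partition law*, the work done on the bound modes by the field $U_2$ must be treated separately. Proposition 3 shows that it is finite, but not that it is small compared with the mass transferred. We remove it by an integration by parts in time.

*Proof of Theorem 3.* Here $\mathbf R=\{m\}$ with $m=(1-k,k)$. Write $\lambda=\lambda_m$ and $\mathcal P=\langle\eta,iz^mP_cG_m\rangle$. In this proof $\simeq$ denotes equality up to $O(\epsilon(D+Z^2))$. By (10) and (21), $\frac d{dt}\frac12\|\Phi\|_2^2\simeq\mathcal P$.

By (4), $\frac d{dt}\mathcal E(\Phi)=-\langle i\Phi'\beta,\Phi'X\rangle$. Apply (11) with $\zeta=X$. The term containing $(U_1+U_2)\eta$ is bounded by $C|z|(|z|\ell+f+\epsilon d)\ell\lesssim\epsilon S^2$. Using (5), (9) and (10) for the others,
$$
\frac d{dt}\mathcal E(\Phi)\simeq\lambda\mathcal P-\langle U_2\Phi,\Phi'X\rangle\simeq\lambda\mathcal P-\frac12\int U_2\,\partial_t|\Phi|^2 .
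$$
The expression $\int U_2|\Phi|^2=\int\Xi n$ is bilinear in $n$ and $|\Phi|^2$. So
$$
\int U_2\,\partial_t|\Phi|^2=\frac d{dt}\int\Xi n-\int\Xi\,\partial_tn .
$$
By (8) and (12),
$$
\Big|\int\Xi\,\partial_tn\Big|\lesssim|z|^2f^{1/2}\|\langle y\rangle^{-3/2}\nabla\eta\|_2+|z|^2\ell(S+Z)\lesssim\epsilon(D+Z^2).
$$
Proposition 3 now shows that
$$
\mathcal E(\Phi)-\tfrac\lambda2\|\Phi\|_2^2+\tfrac12\int\Xi n
$$
varies by $O(\epsilon^2K)$ over all time. It equals $-\frac12(E_1-E_0)\big(kP_0+(k-1)P_1\big)+O(\epsilon^4)$. This proves (2). If $j=0$, then $P_1(\infty)=O(\epsilon^6)$, and (3) follows.

If no nonzero ground state is selected, then $P_0(\infty)=O(\epsilon^6)$, while
$$
P_1(\infty)\le\epsilon^2=P_0(0)+P_1(0)+\|P_cu_0\|_2^2 .
$$
Then (2) gives $P_0(0)\le(k-1)\|P_cu_0\|_2^2+O(\epsilon^2K)$, which proves the criterion. ∎

Generic selection rests on the *linear instability* of the excited states, found for the cubic equation in [1,3]. We return to the original gauge. Let $Q=Q_{j,\rho}$, $j\ge1$, have frequency $\omega$, and put
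$$
Bv=Q\,w*(Qv),\qquad H_\rho=H+w*Q^2+B,\qquad\mathcal Lv=-i\big[(H_\rho-\omega)v+B\bar v\big].
$$
The linearization of (1) about $e^{-i\omega t}Q$ is $\partial_tv=\mathcal Lv$. We regard $L^2$ as a real space.

**Lemma 4.** *If $2E_j>E_0$ and $\rho>0$ is small, then $e^{\mathcal L}$ has spectral radius greater than one.*

*Proof.* The index $m=2e_j-e_0$ belongs to $\mathbf R$, with $G_m=(w*\psi_0\psi_j)\psi_j$. Put $\Theta=((H-\lambda_m-i0)^{-1}G_m,G_m)$, so that $\operatorname{Im}\Theta=\pi\Gamma_m>0$.

Let $A$ be the generator of dilations. We use Mourre's theorem in the following form [17]. Suppose that a self-adjoint $\tilde H$ with domain $H^2$ satisfies a strict Mourre estimate on an interval, and that its first two commutators with $A$ are $\tilde H$-bounded. Then $\langle A\rangle^{-1}(\tilde H-\zeta)^{-1}\langle A\rangle^{-1}$ is bounded and Hölder continuous for $\operatorname{Im}\zeta>0$ and $\operatorname{Re}\zeta$ in a compact subinterval. The constants depend only on the intervals, the Mourre constant and the relative bounds.

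Conjugating $H_\rho-H$ by a dilation rescales $Q$ and multiplies $w$ by a constant. Hence $H_\rho-H$ and its first two commutators with $A$ have norm $O(\rho^2)$. The strict Mourre estimate for $H$ near $\lambda_m>0$ therefore persists for $H_\rho$, with uniform constants. Equicontinuity and norm resolvent convergence give
$$
\langle A\rangle^{-1}(H_\rho-\zeta)^{-1}\langle A\rangle^{-1}\to\langle A\rangle^{-1}(H-\lambda_m-i0)^{-1}\langle A\rangle^{-1}
$$
as $\rho\to0$ and $\zeta\to\lambda_m$ with $\operatorname{Im}\zeta>0$. Since $\nabla w\in L^1+L^\infty$, the operators $\rho^{-2}\langle A\rangle B$ converge in norm.

The function $e^{-i\nu t}a+e^{i\bar\nu t}\bar b$ solves the linearized equation if
$$
a=-(H_\rho-\omega-\nu)^{-1}Bb,\qquad(H_\rho-T_\nu)b=(\omega-\nu)b,\qquad T_\nu=B(H_\rho-\omega-\nu)^{-1}B .
$$
Let $\tilde E_0=E_0+O(\rho^2)$ be the lowest eigenvalue of $H_\rho$, with normalized eigenfunction $\tilde\psi\to\psi_0$. Restrict $\nu$ to the disc
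$$
|\nu-(\omega-\tilde E_0+\rho^4\Theta)|\le\tfrac12\rho^4\operatorname{Im}\Theta,
$$
which lies in the upper half plane. On this disc, uniformly, $\|T_\nu\|=O(\rho^4)$ and $(T_\nu\tilde\psi,\tilde\psi)=\rho^4\Theta+o(\rho^4)$.

Thus $H_\rho-T_\nu$ has a simple eigenvalue $e(\nu)=\tilde E_0-\rho^4\Theta+o(\rho^4)$, continuous in $\nu$. By Brouwer's theorem, $\nu\mapsto\omega-e(\nu)$ has a fixed point in the disc. It gives a solution growing at the rate $(\pi\Gamma_m+o(1))\rho^4$. ∎

We pass to the nonlinear flow by an invariant cone argument, in the manner of [18]. It needs only the $L^p$ convergence of Theorem 1.

*Proof of Theorem 2.* Choose $\frac32<r_1<\frac3\alpha<r_2<\infty$, so that $w\in L^{r_1}+L^{r_2}$. Define $q_i\in(2,6)$ by $1/r_i+2/q_i=1$, and put $Y=L^{q_1}\cap L^{q_2}$.

Young's inequality gives $\|w*(g_1g_2)\|_\infty\lesssim\|g_1\|_Y\|g_2\|_Y$. It also bounds $\|(w*g_1g_2)g_3\|_2$ by the $L^2$ norm of any one factor times the $Y$ norms of the other two. So the derivative of $\mathcal N$, as an operator on $L^2$, depends locally Lipschitz continuously on the base point in $Y$.

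Fix $Q=Q_{j,\rho}$ with $j\ge1$ and $\rho>0$ small. Constants may now depend on $Q$. Let $\mathcal T_\delta$ be the set of data of norm $\|u_0\|_2<\epsilon_0$ such that
$$
\inf_\theta\|u(t)-e^{i\theta}Q\|_Y\le\delta\qquad\text{for all }t\ge0 .
$$
It is relatively closed in the $H^1$ topology. We claim that its interior is empty for small $\delta$.

Since $B$ is compact, $e^{\mathcal L}$ is a unitary operator plus a compact one. Its spectrum outside the unit circle therefore consists of isolated eigenvalues of finite multiplicity. By Lemma 4, $L^2=\mathcal X_+\oplus\mathcal X_-$, where $\mathcal X_+\ne0$ is the finite dimensional spectral subspace of the eigenvalues of largest modulus. There are an integer $\tau$ and $\Lambda\ge1$ with
$$
\|e^{\tau\mathcal L}v\|_2\ge4\Lambda\|v\|_2\ \text{ on }\mathcal X_+,\qquad\|e^{\tau\mathcal L}v\|_2\le\Lambda\|v\|_2\ \text{ on }\mathcal X_- .
$$
Write $v=v_++v_-$ accordingly. Since $\mathcal L(iQ)=0$, we have $iQ\in\mathcal X_-$.

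Let $u,\tilde u$ have data in $\mathcal T_\delta$, and put $\theta(t)=\arg(u(t),Q)$. Then $\|u-e^{i\theta}Q\|_Y\lesssim\delta$, and pairing (1) with $Q$ gives $\dot\theta=-\omega+O(\delta)$. The difference $v=e^{-i\theta}(\tilde u-u)$ has the form
$$
v=(e^{i\vartheta}-1)Q+r,\qquad\|r\|_Y\lesssim\delta,\quad\|r\|_2\lesssim1,\quad|\vartheta|\lesssim\|v\|_2+\delta. \tag{22}
$$
Hence $\|\partial_tv-\mathcal Lv\|_2\lesssim(\delta+\|v\|_2)\|v\|_2$. By Gronwall's inequality,
$$
\|v(t+\tau)-e^{\tau\mathcal L}v(t)\|_2\lesssim(\delta+\|v(t)\|_2)\|v(t)\|_2 .
$$

Suppose that $v(0)$ lies in the truncated cone
$$
\mathcal C=\{v:\ \|v_-\|_2<\|v_+\|_2,\ \|v\|_2<\kappa\}.
$$
For $\kappa$ and $\delta$ small, each step $\tau$ taken from $\mathcal C$ preserves the first inequality and at least triples $\|v_+\|_2$. So at some later time $\|v\|_2\le C\kappa$ and $\|v_+\|_2\ge\kappa/2$.

On the other hand, the projection onto $\mathcal X_+$ is given by pairings with finitely many $L^2$ functions. Approximating these by test functions shows that $r_+=o(1)$ as $\delta\to0$, uniformly in $t$. As $(iQ)_+=0$, (22) yields
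$$
\|v_+\|_2\le C(\kappa+\delta)^2+o(1).
$$
This is a contradiction if $\kappa$ is fixed small and $\delta$ is then taken small.

So $u_0+e^{i\theta(0)}\mathcal C$ does not meet $\mathcal T_\delta$. The set $\mathcal C$ is nonempty and open in $L^2$, so it contains all small positive multiples of some test function. The claim follows.

Let $\delta(j,\rho)$ be the value just obtained. For each $j\ge1$, countably many of the open sets $\{\rho':\|Q_{j,\rho'}-Q_{j,\rho}\|_Y<\delta(j,\rho)\}$ cover the small positive amplitudes. A solution which converges to a nonzero excited state belongs, at some integer time, to one of the corresponding countably many sets $\mathcal T_\delta$. The flow acts by mass-preserving homeomorphisms of $H^1$. The data of such solutions thus lie in a countable union of nowhere dense sets. ∎

As an *application*, $\alpha=1$ describes a charged condensate in a finite trap. The hypothesis (H3) can be checked in the following case. Let $V$ be radial, with $N=1$ and $2E_1>E_0$, and let $\xi$ be the real regular radial solution of $H\xi=(2E_1-E_0)\xi$. Then $\Gamma$ is a positive multiple of the square of
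$$
\int_0^\infty\widehat{\psi_0\psi_1}(\varkappa)\,\widehat{\psi_1\xi}(\varkappa)\,\varkappa^{\alpha-1}\,d\varkappa .
$$
Both Fourier transforms are nonzero, real analytic and rapidly decreasing, and the first vanishes at the origin. This Mellin transform is therefore analytic near $[0,2]$ and not identically zero. For each such trap, (H3) holds for all but finitely many $\alpha\in(0,2)$.

In summary, relaxation to one nonlinear bound state, generic selection of the ground state and the partition of the excited mass all persist under repulsive interactions of Coulomb and longer range, where free scattering fails. We have not obtained decay rates or an $L^2$ description of the outgoing radiation. Genericity is proved only when $2E_1>E_0$. The attractive case, in which (14) has the opposite sign, is not treated.
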